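# Uniqueness of the minimal-energy path to every permuton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahman, Virág and Vizer proved that the Archimedean path is the unique path of minimal Wasserstein energy from the identity permuton to the reverse permuton. We prove that the minimal-energy path from the identity to *every* permuton is unique. Its energy is strictly increasing in the Bruhat order, so the reverse permuton is the unique farthest point from the identity. This answers both open questions of their paper. We deduce these results from a uniqueness theorem for Brenier's least action problem on an interval, which was previously known only for smooth pressure. We also prove that, on a cube or torus of any dimension, almost every trajectory of a Brenier minimizer is locally $H^2$ in time.

## 1. Introduction

Let $I=[-1,1]$ and let $\lambda$ be the uniform probability measure on $I$. A *permuton* is a probability measure on $I^2$ with both marginals $\lambda$. The permutons $\mathrm{id}$ and $\mathrm{rev}$ are the laws of $(X,X)$ and $(X,-X)$ for $X\sim\lambda$.

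For a continuous path $\gamma$ on $[0,1]$, put $A(\gamma)=\int_0^1|\dot\gamma|^2dt$, with $A(\gamma)=\infty$ if $\gamma\notin H^1$. A *flow* is a probability measure $\eta$ on $C([0,1],\mathbb R)$ such that $\gamma(t)\sim\lambda$ for every $t$ and
$$\mathcal E(\eta):=\int A\,d\eta<\infty .$$
Flows are the finite-energy permuton processes of [RVV] and the generalized incompressible flows of Brenier [B1]. Write $\eta_{s,t}$ for the law of $(\gamma(s),\gamma(t))$, and set
$$e(P)=\inf\{\mathcal E(\eta):\eta_{0,1}=P\}.$$
A flow attaining the infimum is a *minimizer for $P$*.

The energy of a path of permutons $\mu=(\mu_t)_{0\le t\le1}$ is
$$\mathcal E_W(\mu)=\sup_{0=t_0<\dots<t_k=1}\ \sum_i \frac{W_2(\mu_{t_{i-1}},\mu_{t_i})^2}{t_i-t_{i-1}},$$
where $W_2$ is the Wasserstein distance on $I^2$.

### Previous results

* The Archimedean process is the unique minimizer for $\mathrm{rev}$, and $e(\mathrm{rev})=\pi^2/3$. The Archimedean path is the unique minimizer of $\mathcal E_W$ from $\mathrm{id}$ to $\mathrm{rev}$, with energy $\pi^2/6$ [RVV, Theorems 2 and 3]. This flow goes back to Brenier [B1]. Dauvergne [D] proved that it is the limit of random sorting networks, and Kotowski and Virág [KV] showed that $\mathcal E$ governs large deviations of the interchange process.
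* For other endpoints, Bernot, Figalli and Santambrogio [BFS] proved uniqueness in dimension one **provided that the pressure**, the Lagrange multiplier of the marginal constraint, **is smooth**. The general regularity theorem for the pressure, due to Ambrosio and Figalli on the torus, gives only $L^2_{\rm loc}((0,1);BV)$ [AF1].
* Figalli and Mandorino [FM] proved that almost every trajectory is $C^1$ **provided that the pressure has Sobolev regularity**. Unconditional higher regularity, such as $\dot\gamma\in BV$, is raised as an expected result in [AF2, §4].

Question 1.1 of [RVV] asks for which permutons $P$ the minimal-energy path from $\mathrm{id}$ to $P$ is unique, and singles out the Lebesgue permuton. Question 1.2, "Diameter of permuton space", asks how the energy of this path compares with that of the Archimedean path.

### New results

**Theorem 1.** *Every permuton $P$ has exactly one minimizer $\eta_P$. Two independent trajectories of $\eta_P$ almost surely cross at most once. If $P$ is absolutely continuous, a trajectory of $\eta_P$ is almost surely a function of its two endpoints.*

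Let $C_P(a,b)=P([-1,a]\times[-1,b])$. Write $Q\preceq P$ if $C_Q\ge C_P$ everywhere. This is the Bruhat order on permutons (see, for example, [PT], where the opposite convention is used). Every permuton satisfies $\mathrm{id}\preceq P\preceq\mathrm{rev}$.

**Theorem 2.** *If $Q\preceq P$ and $Q\ne P$, then $e(Q)<e(P)$. In particular $e(P)\le\pi^2/3$, with equality only for $P=\mathrm{rev}$.*

**Theorem 3.** *For every permuton $P$ there is exactly one path from $\mathrm{id}$ to $P$ that minimizes $\mathcal E_W$, namely*
$$\mu_t=(\eta_P)_{\frac{1-t}2,\frac{1+t}2}.$$
*Its energy is $e(P)/2$. This is at most $\pi^2/6$, with equality only for $P=\mathrm{rev}$.*

Theorem 3 answers both questions. (Question 1.2 is printed with "at least", which fails for $P=\mathrm{id}$. The diameter bound is the inequality "at most".) We do not obtain a closed formula for $\eta_P$, and we do not treat paths between two arbitrary permutons.

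One ingredient holds in every dimension. Flows and minimizers on a cube or torus are defined as above, with normalized volume in place of $\lambda$.

**Theorem 4.** *Let $\eta$ be a minimizer on $[-1,1]^d$ or on the flat torus $\mathbb T^d$, for any endpoint law. Then $\eta$-almost every path belongs to $H^2_{\rm loc}(0,1)$, and hence is $C^1$ on $(0,1)$.*

### Method

The energy is linear in $\eta$, so convexity does not give uniqueness directly. We use the expected number of crossings of two independent paths instead. It is a strictly concave function of the local velocity distributions (§2). For minimizers it depends only on $P$, by an uncrossing argument (§3). Hence all minimizers have the same velocity distributions. Theorem 4 (§4) and a maximum principle (§5) then allow us to recover the flow.

Counting crossings through local velocity distributions is an idea used for sorting networks in [DV, D]. Comparing a minimizer with copies deformed in time and space is Brenier's idea [B2].

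## 2. Counting crossings

The *phase measure* $m_\eta$ of a flow is the law of $(T,\gamma(T),\dot\gamma(T))$, where $\gamma\sim\eta$ and $T$ is an independent uniform time. It disintegrates as
$$m_\eta=dt\,\lambda(dx)\,f^\eta_{t,x}(dv).$$

Let $N_{s,t}(\gamma,\beta)$ be the number of sign changes of $\gamma-\beta$ on $[s,t]$. This is the supremum of all $k\ge0$ for which there are $s\le r_0<\dots<r_k\le t$ with $(\gamma-\beta)(r_{i-1})\,(\gamma-\beta)(r_i)<0$ for $1\le i\le k$. Put $N=N_{0,1}$.

A flow is *reduced* if $N\le1$ holds $\eta\otimes\eta$-almost surely. The set $\{N\ge2\}$ is open, so in that case $N\le 1$ for every pair of paths in the support of $\eta$.

We need a Rice formula that assumes no regularity of the phase measure.

**Lemma 5.** *Let $\eta,\xi$ be flows and let $s<t$. For $\eta$-almost every $\gamma$,*
$$\int N_{s,t}(\gamma,\beta)\,\xi(d\beta)=\frac12\int_s^t\!\int|\dot\gamma(r)-w|\,f^\xi_{r,\gamma(r)}(dw)\,dr.\tag{1}$$

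*Proof.* Let $\gamma\sim\eta$ and $\beta\sim\xi$ be independent. It suffices to prove (1) after integration over an arbitrary event $G$ depending on $\gamma$. Put $Z=\beta-\gamma$ and
$$J_h=\frac1h\int_s^{t-h}\mathbf 1\{Z(r)Z(r+h)<0\}\,dr .$$
This is the number of sign changes of $Z$ along a grid of mesh $h$, averaged over the offset of the grid. Thus $J_h\le N_{s,t}$. Almost surely the zero set of $Z$ is Lebesgue-null, so almost every grid avoids it. Continuity of $Z$ then gives $J_h\to N_{s,t}$. By Fatou's lemma and the upper bound,
$$\mathbb E[\mathbf 1_GN_{s,t}]=\lim_{h\to0}\int_s^{t-h}\pi_h(r)\,dr,\qquad \pi_h(r):=\frac1h\,\mathbb P\big(G,\ Z(r)Z(r+h)<0\big).$$

Let $V_h=(\gamma(r+h)-\gamma(r))/h$ and $W_h=(\beta(r+h)-\beta(r))/h$. A sign change forces $|Z(r)|\le2h\max(|V_h|,|W_h|)$. The paths are independent and their marginal densities are at most $1/2$, so
$$\pi_h(r)\le2\mathbb E|V_h|+2\mathbb E|W_h|.$$
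Hence $\pi_h$ is bounded in $L^2(dr)$, and it suffices to find its limit for almost every $r$.

For almost every $r$, Lebesgue's differentiation theorem gives $V_h\to V:=\dot\gamma(r)$ and $W_h\to W:=\dot\beta(r)$ in $L^1(\mathbb P)$. Fix such an $r$, and put $X=\gamma(r)$ and $Y=\beta(r)$. For integrable functions $V'$ of $\gamma$ and $W'$ of $\beta$, define
$$\Pi_h(V',W')=\frac1h\,\mathbb P\big(G,\ (Y-X)(Y+hW'-X-hV')<0\big),$$
$$\Lambda(V',W')=\tfrac12\,\widehat{\mathbb E}\big[\mathbf 1_G|V'-W'|\big].$$
Under $\widehat{\mathbb E}$, the two paths are coupled so that $X=Y$ and they are conditionally independent given this value. We must show that $\pi_h(r)=\Pi_h(V_h,W_h)\to\Lambda(V,W)$.

Suppose first that $V',W'$ take finitely many values. Let $a_v$ be the density of $X$ on the event $G\cap\{V'=v\}$, and $b_w$ the density of $Y$ on $\{W'=w\}$. On the intersection of these events, $Y-X$ has the continuous density $z\mapsto\int a_v(x)b_w(x+z)\,dx$. Therefore
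$$\Pi_h(V',W')\to\sum_{v,w}|v-w|\int a_vb_w\,dx=\Lambda(V',W').$$

Now fix $\varepsilon>0$. Choose $V'$ with finitely many values, say $n$, such that $\mathbb E|V-V'|\le\varepsilon$. Then choose a finite-valued $W'$ with $\mathbb E|W-W'|\le\varepsilon/n$. The variable $Y+hW_h=\beta(r+h)$ has density at most $1/2$, and $X+hV'$ has density at most $n/2$. By independence,
$$|\Pi_h(V_h,W_h)-\Pi_h(V',W_h)|\le\tfrac12\mathbb E|V_h-V'|,$$
$$|\Pi_h(V',W_h)-\Pi_h(V',W')|\le\tfrac n2\mathbb E|W_h-W'|.$$
Also $|\Lambda(V,W)-\Lambda(V',W')|\le\varepsilon$. So $\limsup_h|\pi_h(r)-\Lambda(V,W)|\le2\varepsilon$. ∎

In particular,
$$K(\eta,\xi):=\iint N\,d\eta\,d\xi=\frac12\int_0^1\!\!\int_I\iint|v-w|\,f^\eta_{t,x}(dv)f^\xi_{t,x}(dw)\,\lambda(dx)\,dt\tag{2}$$
is finite and depends only on the two phase measures. Let $F^\eta_{t,x}$ be the distribution function of $f^\eta_{t,x}$. Inserting $|v-w|=\int(\mathbf 1_{v\le c}-\mathbf 1_{w\le c})^2dc$ into (2) gives the classical energy-distance identity in the form
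$$2K(\eta,\xi)-K(\eta,\eta)-K(\xi,\xi)=\int_0^1\!\!\int_I\int_{\mathbb R}\big(F^\eta_{t,x}(c)-F^\xi_{t,x}(c)\big)^2dc\,\lambda(dx)\,dt.\tag{3}$$

## 3. Uncrossing

For $\sigma\in S_n$, let $R_\sigma(i,j)=\#\{l\le i:\sigma(l)\le j\}$. We use the following standard fact about the Bruhat order [BB, Corollary 1.4.8, Theorems 2.1.5 and 2.2.2].

> **Subword property.** If $R_\tau\ge R_\sigma$ everywhere, then every word in adjacent transpositions with product $\sigma$ contains a reduced word for $\tau$ as a subword.

In a reduced word, no two particles are exchanged twice.

**Proposition 6.** *Let $\eta$ be a flow and let $Q\preceq\eta_{0,1}$. There is a reduced flow $\xi$ with $\xi_{0,1}=Q$ and $\mathcal E(\xi)\le\mathcal E(\eta)$, such that $m_\xi=m_\eta$ if the two energies are equal.*

*Proof.* **Sampling.** Let $\gamma_1,\gamma_2,\dots$ be independent samples from $\eta$. Let $\sigma_n\in S_n$ send the rank of $\gamma_i(0)$ to the rank of $\gamma_i(1)$, among the first $n$ samples. Define $\tau_n$ in the same way from independent samples of $Q$.

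Fix an outcome for which the empirical measures converge weakly, to $\eta$ on $H^1$ and to $Q$ on $I^2$, and $\frac1n\sum_{i\le n}A(\gamma_i)\to\mathcal E(\eta)$. Uniformly in $0\le i,j\le n$,
$$\tfrac1nR_{\tau_n}(i,j)=C_Q\big(\tfrac{2i}n-1,\tfrac{2j}n-1\big)+o(1),$$
and likewise for $\sigma_n$ and $\eta_{0,1}$. Since $Q\preceq\eta_{0,1}$,
$$0\le k:=\max_{i,j}\big(R_{\sigma_n}-R_{\tau_n}\big)(i,j)=o(n).$$

**Padding.** Add $k$ straight paths from $[-2,-1)$ to $(1,2]$ and $k$ straight paths from $(1,2]$ to $[-2,-1)$, all with distinct endpoints. Let $\sigma^+\in S_{n+2k}$ be the permutation of the enlarged family. Let $\tau^+$ fix the first $k$ and last $k$ positions and act as $\tau_n$ on the middle ones. For $0\le i,j\le n$,
$$R_{\tau^+}(k+i,k+j)=k+R_{\tau_n}(i,j)\ge R_{\sigma_n}(i,j)=R_{\sigma^+}(k+i,k+j).$$
At all other arguments $R_{\tau^+}(i,j)=\min(i,j)$, the largest possible value. So $R_{\tau^+}\ge R_{\sigma^+}$.

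Approximate each of the $n+2k$ paths within $1/n$ in $H^1$ by a piecewise linear path, keeping the order of the endpoints. With generic vertex values, these paths meet only in finitely many transversal crossings of two paths, at distinct times. Let $\eta_n$ be their empirical measure. Since $k=o(n)$,
$$\eta_n\to\eta,\qquad m_{\eta_n}\to m_\eta,\qquad\mathcal E(\eta_n)\to\mathcal E(\eta).$$

**Reconnecting.** Read in time order, the crossings form a word for $\sigma^+$. Choose a subword that is a reduced word for $\tau^+$. At each crossing outside this subword, reconnect the two paths so that they touch without changing order.

Let $\xi_n$ be the empirical measure of the new paths. Their permutation is $\tau^+$, and any two of them have $N\le1$. Reconnecting changes neither the one-time marginals nor the phase measure, so it preserves the energy.

**Passing to the limit.** Uniformly bounded paths with $A\le C$ form a compact set in the uniform topology. So $\xi_n$ has a subsequential weak limit $\xi$. Its one-time marginals are $\lambda$, and $\xi_{0,1}=Q$. Since $\{N\ge2\}$ is open, it is $\xi\otimes\xi$-null.

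Let $\varphi\in C_c^\infty(\mathbb R^3)$ satisfy $|\partial_v^2\varphi|\le2$. Then $v^2+\varphi(t,x,v)$ is convex and coercive in $v$. By Tonelli's semicontinuity theorem, its integral along a path is lower semicontinuous in the uniform topology. Since $m_{\xi_n}=m_{\eta_n}$, we get
$$\mathcal E(\xi)+\int\varphi\,dm_\xi\le\mathcal E(\eta)+\int\varphi\,dm_\eta .$$
The choice $\varphi=0$ gives $\mathcal E(\xi)\le\mathcal E(\eta)$. If the energies are equal, using both $\varphi$ and $-\varphi$ gives $m_\xi=m_\eta$. ∎

Taking $\eta$ to be the Archimedean process shows that $e(P)\le\pi^2/3$ for every $P$. The same compactness and semicontinuity show that minimizers exist.

Define the inversion density
$$\operatorname{inv}(P)=(P\otimes P)\{(x-x')(y-y')<0\}.$$
Let $\eta,\xi$ be flows with endpoint law $P$. Almost surely, $N$ is at least the indicator that the endpoints of the two paths are inverted, with equality exactly when $N\le1$. Hence
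$$K(\eta,\xi)=\operatorname{inv}(P)\iff N\le1\quad\eta\otimes\xi\text{-a.s.}\tag{4}$$

**Corollary 7.** *Every minimizer is reduced. Any two minimizers for the same $P$ have the same phase measure.*

*Proof.* Let $\eta$ be a minimizer for $P$, and apply Proposition 6 with $Q=P$. Minimality forces equality of the energies, so $m_\xi=m_\eta$. By (2) and (4), $K(\eta,\eta)=K(\xi,\xi)=\operatorname{inv}(P)$. By (4) again, $\eta$ is reduced.

If $\eta'$ is another minimizer, then $(\eta+\eta')/2$ is also a minimizer, so it is reduced. By (4),
$$K(\eta,\eta')=K(\eta,\eta)=K(\eta',\eta')=\operatorname{inv}(P).$$
Now (3) gives $m_\eta=m_{\eta'}$. ∎

## 4. Regularity: proof of Theorem 4

The phase measure cannot distinguish two streams that pass through each other from two streams that bounce off each other. Theorem 4 excludes such bounces.

Let $\gamma\sim\eta$, and let $\theta$ be an independent standard Gaussian vector in $\mathbb R^d$. For the torus, lift $\gamma$ to $\mathbb R^d$ and let $F$ be the covering map. For the cube, let $F$ act on each coordinate by the $4$-periodic folding map with $F(x)=x$ on $I$ and $F(2-x)=F(x)$. In both cases $A(F\circ Y)\le A(Y)$ for every path $Y$, and
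$$F(\gamma(t)+c\theta)\ \text{ is uniform for all }t\text{ and all }c\ge0.\tag{5}$$
Indeed, the uniform law is stationary for Brownian motion on the torus and for reflected Brownian motion in the cube.

**Step 1: two time changes.** Let $\zeta(t)=t(1-t)$ and $0<h<1/2$. Put
$$\tau_\pm(t)=t\pm h\zeta(t),\qquad\gamma_\pm=\gamma\circ\tau_\pm,\qquad\bar\gamma=\frac{\gamma_++\gamma_-}2,\qquad u=u_h=\frac{\gamma_+-\gamma_-}{2h}.$$
A change of variables gives $A(\gamma_\pm)=\int|\dot\gamma(r)|^2\,\dot\tau_\pm(\tau_\pm^{-1}r)\,dr$. Since $|\tau_+^{-1}r-\tau_-^{-1}r|\le h/2$ and $|\ddot\zeta|=2$, the two weights sum to at most $2+h^2$. Therefore
$$A(\bar\gamma)+h^2A(u)=\tfrac12\big(A(\gamma_+)+A(\gamma_-)\big)\le\big(1+\tfrac{h^2}2\big)A(\gamma).\tag{6}$$

**Step 2: blurring and merging the two copies.** Fix $M\ge1$, and put $\rho=M\zeta$ and $z=u/\rho$. Condition on $\gamma$. Let $\omega$ be an independent fair sign, and set
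$$G(t)=\omega u(t)+\rho(t)\theta .$$
Then $\dot G=(\dot\rho/\rho)G+\omega(\dot u-\dot\rho z)$. By Bayes' formula,
$$b(t,y):=\mathbb E[\dot G(t)\mid \gamma,\ G(t)=y]=\frac{\dot\rho}\rho\,y+\tanh\Big(\frac{z\cdot y}\rho\Big)(\dot u-\dot\rho z).$$

The conditional laws of $G(t)$ solve the continuity equation with velocity $b$. We have $b(t,0)=0$, and $b$ is globally Lipschitz in $y$ with a constant that is locally integrable on $(0,1)$. Let $g$ solve $\dot g=b(t,g)$ with $g(1/2)=G(1/2)$. It depends measurably on $(\gamma,\omega,\theta)$, by Picard iteration. Solutions of a continuity equation with such a field are transported by its flow [AGS, §8.1]. So $g(t)$ and $G(t)$ have the same conditional law for every $t\in(0,1)$.

Subtracting the conditional variance of $\dot G$ from its second moment gives
$$\mathbb E\big[|\dot g|^2\mid\gamma\big]=|\dot u|^2+d\,\dot\rho^2-\kappa\,|\dot u-\dot\rho z|^2,\tag{7}$$
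where
$$\kappa=\mathbb E\big[\operatorname{sech}^2(\omega|z|^2+z\cdot\theta)\mid\gamma\big].$$
If $|z|\le1$, then $\kappa\ge c_d:=\mathbb E\operatorname{sech}^2(1+|\theta|)>0$.

By (7), $g$ has finite energy almost surely, so it extends continuously to $[0,1]$. Since $u$ and $\rho$ vanish at $0$ and $1$, so does $g$.

Put $Y=\bar\gamma+hg$. It has the same endpoints as $\gamma$, and $Y(t)$ has the law of $\gamma_\omega(t)+h\rho(t)\theta$. By (5), the law of $F\circ Y$ is a competitor for $\eta$. Also $\mathbb E[g(t)\mid\gamma]=0$ and $|\dot\rho|\le M$. Minimality, (6) and (7) give
$$\mathcal E(\eta)\le\mathbb EA(\bar\gamma)+h^2\,\mathbb EA(g)\le\big(1+\tfrac{h^2}2\big)\mathcal E(\eta)+h^2dM^2-h^2\,\mathbb E\!\int_0^1\!\kappa\,|\dot u-\dot\rho z|^2dt .$$
On $\{|z|\le1\}$ we have $|\dot u|^2\le2|\dot u-\dot\rho z|^2+2M^2$. Hence
$$\mathbb E\int_0^1\mathbf 1\{|u_h|\le M\zeta\}\,|\dot u_h|^2dt\le CM^2,\tag{8}$$
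where $C$ depends only on $d$ and $\mathcal E(\eta)$.

**Step 3: the limit $h\to0$.** Fix $J=[\delta,1-\delta]$ with $0<\delta<1/2$, so that $\zeta\ge\delta/2$ on $J$. Let $\Phi:\mathbb R^d\to\mathbb R$ be Lipschitz and constant outside the ball of radius $L\ge1$. As $h\to0$, $\Phi(u_h)\to\Phi(\zeta\dot\gamma)$ boundedly and almost everywhere.

Apply (8) with $M=2L/\delta$. By Fatou's lemma and weak compactness in $H^1(J)$, almost surely $\Phi(\zeta\dot\gamma)\in H^1(J)$, and
$$\mathbb E\int_J\Big|\frac d{dt}\Phi(\zeta\dot\gamma)\Big|^2dt\le C_\delta\operatorname{Lip}(\Phi)^2L^2.\tag{9}$$

Apply this to $q_L=\min(|\zeta\dot\gamma|,L)$ for $L\in\mathbb N$. By (9) and Fatou's lemma, almost surely $\|\dot q_L\|_{L^2(J)}=O(L)$ along a random subsequence $L\to\infty$. Since $\|q_L\|_{L^2(J)}^2\le A(\gamma)$, along this subsequence
$$\|q_L\|_{L^\infty(J)}^2\le|J|^{-1}\|q_L\|_{L^2(J)}^2+2\|q_L\|_{L^2(J)}\|\dot q_L\|_{L^2(J)}=O(L).$$
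So $\|q_L\|_{L^\infty(J)}<L$ for some $L$, which means that $\zeta\dot\gamma$ is bounded on $J$.

Finally, apply (9) to countably many compactly supported functions $\Phi$ that agree with the coordinate functions on larger and larger balls. This gives $\zeta\dot\gamma\in H^1(J)$ almost surely. Let $\delta\to0$ along a sequence. ∎

## 5. Recovering a flow from its phase measure

We return to the interval $I$.

**Proposition 8.** *Let $\eta$ be a reduced flow whose paths are almost surely $C^1$ on $(0,1)$. Let $\xi$ be any flow with $m_\xi=m_\eta$. Then $\xi_{s,t}\preceq\eta_{s,t}$ for all $0\le s<t\le1$.*

*Proof.* For a space-time point $p=(r,x)$, let $B_p=\{\beta:\beta(r)\le x\}$. Define the Crofton-type pseudometric
$$D_\eta(p,q)=\eta(B_p\triangle B_q),$$
and define $D_\xi$ likewise. Both are continuous, because the one-time marginals have no atoms. Moreover
$$D_\eta\big((s,a),(t,b)\big)=\lambda[-1,a]+\lambda[-1,b]-2C_{\eta_{s,t}}(a,b).$$
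So we must prove $D_\xi\le D_\eta$. By continuity we may assume $0<s<t<1$. Fix $p=(s,a)$, and put
$$\Delta(r,x)=D_\xi\big(p,(r,x)\big)-D_\eta\big(p,(r,x)\big).$$
Then $\Delta(s,\cdot)=0$, and our goal is $\Delta(t,\cdot)\le0$.

Restrict all paths to $[s,t]$, and let $S$ be the support of $\eta$ in the Polish space $C^1[s,t]$. Any two paths of $S$ cross at most once.

**Step 1: distances along a path.** Let $\gamma\in S$ and $s\le r'<r\le t$. Put $q'=(r',\gamma(r'))$ and $q=(r,\gamma(r))$. For $\eta$-almost every $\gamma$, Lemma 5 and reducedness give
$$D_\xi(q',q)\le\int N_{r',r}(\gamma,\beta)\,\xi(d\beta)=\int N_{r',r}(\gamma,\beta)\,\eta(d\beta)=D_\eta(q',q).$$
By continuity, $D_\xi(q',q)\le D_\eta(q',q)$ for every $\gamma\in S$.

**Step 2: the growth of $\Delta$ along a path.** Suppose also that $\gamma(s)\le a$. Define
$$E(\gamma,r)=\{\beta:\ \gamma(s)<\beta(s)\le a,\ \ \beta(r)\le\gamma(r)\}.$$
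Almost no path crosses $\gamma$ twice, so $E(\gamma,r')\subset E(\gamma,r)$ up to an $\eta$-null set. We have the identity
$$D_\eta(p,q)=D_\eta(p,q')+D_\eta(q',q)-2\eta\big((B_p\triangle B_{q'})\cap(B_{q'}\triangle B_q)\big).$$

A path in the last set is of one of two kinds.

* It passes above $p$, below $q'$ and above $q$. Apart from ties, which are null, it then crosses $\gamma$ twice. These paths form a null set.
* It passes below $p$, above $q'$ and below $q$. To avoid crossing $\gamma$ twice, it must start above $\gamma(s)$. Up to a null set, these paths form $E(\gamma,r)\setminus E(\gamma,r')$.

Combining this with Step 1 and the triangle inequality for $D_\xi$, we obtain
$$\Delta(r,\gamma(r))-\Delta(r',\gamma(r'))\le2\eta(E(\gamma,r))-2\eta(E(\gamma,r')).\tag{10}$$

**Step 3: a maximum principle.** Fix $\varepsilon>0$. Choose $\mathcal K\subset S$, compact in $C^1[s,t]$, with $\eta(\mathcal K)\ge1-\varepsilon$. Let $\mathcal K_a=\{\gamma\in\mathcal K:\gamma(s)\le a\}$. On the compact set $\mathcal K_a\times[s,t]$, define
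$$\Psi(\gamma,r)=\Delta(r,\gamma(r))-2\eta\big(E(\gamma,r)\setminus\mathcal K\big)-\varepsilon(r-s).$$
This function is continuous, by dominated convergence, and it vanishes when $r=s$. We claim that $\Psi\le0$.

Otherwise $\Psi$ attains a positive maximum at some $(\gamma_0,r)$ with $r>s$. Among the paths $\gamma\in\mathcal K_a$ with $\gamma(r)=\gamma_0(r)$, choose one with $\gamma(s)$ maximal and, subject to that, with $\dot\gamma(r)$ minimal. Then $E(\gamma,r)\subset E(\gamma_0,r)$, so $(\gamma,r)$ is also a maximum point.

For small $h>0$, let
$$Z_h=\big(\mathcal K\cap E(\gamma,r)\big)\setminus E(\gamma,r-h).$$
By (10),
$$0\le\Psi(\gamma,r)-\Psi(\gamma,r-h)\le2\eta(Z_h)-\varepsilon h.\tag{11}$$
Every $\beta\in Z_h$ lies above $\gamma$ at time $r-h$, and so satisfies
$$0\le\gamma(r)-\beta(r)\le\int_{r-h}^r(\dot\gamma-\dot\beta).\tag{12}$$

We show that $\gamma(r)-\beta(r)=o(h)$ uniformly over $\beta\in Z_h$. If not, there are $c>0$, $h_n\to0$ and $\beta_n\in Z_{h_n}$ with $\gamma(r)-\beta_n(r)\ge ch_n$. A subsequence converges in $C^1$ to some $\beta\in\mathcal K_a$ with $\beta(s)\ge\gamma(s)$. By (12),
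$$\beta(r)=\gamma(r)\qquad\text{and}\qquad\dot\beta(r)\le\dot\gamma(r)-c .$$
This contradicts the choice of $\gamma$.

Thus at time $r$ all paths of $Z_h$ lie in an interval of length $o(h)$. The marginal at time $r$ is uniform, so $\eta(Z_h)=o(h)$. This contradicts (11) and proves the claim.

**Step 4: conclusion.** The claim gives $\Delta(t,\gamma(t))\le3\varepsilon$ for $\gamma\in\mathcal K$ with $\gamma(s)\le a$. Reflecting space gives the same bound when $\gamma(s)\ge a$. So $\Delta(t,\cdot)\le3\varepsilon$ on a set of $\lambda$-measure at least $1-\varepsilon$. Letting $\varepsilon\to0$ and using continuity, we get $\Delta(t,\cdot)\le0$ on $I$. ∎

**Corollary 9.** *Let $\eta,\eta'$ be minimizers, possibly for different permutons, with $m_\eta=m_{\eta'}$. Then $\eta_{s,t}=\eta'_{s,t}$ for all $s<t$.*

*Proof.* By Corollary 7 and Theorem 4, Proposition 8 applies in both directions. ∎

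## 6. Proofs of the main theorems

### Proof of Theorem 1

Existence and reducedness were proved in §3. Let $\eta,\eta'$ be minimizers for $P$. By Corollaries 7 and 9 they have the same two-time marginals. We show by induction on $n\ge3$ that they have the same $n$-time marginals.

Fix points $p_i=(t_i,x_i)$ with $t_1<\dots<t_n$. Up to null sets, path space splits into $2^n$ cells, according to whether a path passes strictly above or strictly below each $p_i$. By the induction hypothesis, $\eta-\eta'$ vanishes on the union of any two cells that differ in one coordinate. Hence $|(\eta-\eta')(U)|$ is the same for all cells $U$.

Consider the two alternating cells, (above, below, above, …) and (below, above, below, …). A path in the first and a path in the second cross at least twice. The minimizer $(\eta+\eta')/2$ is reduced, so one of these two cells is null for both $\eta$ and $\eta'$. Therefore $\eta-\eta'$ vanishes on every cell. This completes the induction, and $\eta=\eta'$.

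Now let $P$ be absolutely continuous. For rational $t\in(0,1)$ and $c\in I$, let $H_{t,c}\subset I^2$ be the set of endpoint pairs shared by two paths $\gamma,\beta\in\operatorname{supp}\eta_P$ with $\gamma(t)<c<\beta(t)$.

Suppose $z,z'\in H_{t,c}$, with $z$ strictly smaller than $z'$ in both coordinates. Then the upper path for $z$ and the lower path for $z'$ cross twice, which is impossible. So the closure of $H_{t,c}$ meets each line of slope one at most once, and it is Lebesgue-null. Outside the countable union of these sets, an endpoint pair belongs to at most one path of the support. ∎

### Proof of Theorem 2

Let $Q\preceq P$. Proposition 6, applied to $\eta_P$, gives a flow $\xi$ with endpoint law $Q$ and
$$e(Q)\le\mathcal E(\xi)\le e(P).$$
Suppose $e(Q)=e(P)$. Then $\xi$ is a minimizer for $Q$, and $m_\xi=m_{\eta_P}$. Corollary 9 with $(s,t)=(0,1)$ gives $Q=P$.

The last assertion follows from $P\preceq\mathrm{rev}$ and $e(\mathrm{rev})=\pi^2/3$. ∎

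### Proof of Theorem 3

Let $\mu$ be a finite-energy path of permutons from $\mathrm{id}$ to $P$. The realization theorem [RVV, Theorem 5] provides a process $(x(t),y(t))$ with continuous paths such that
$$(x(t),y(t))\sim\mu_t\ \text{ for all }t,\qquad \mathbb E[A(x)+A(y)]=\mathcal E_W(\mu).$$
(The energy of a process is defined there through partitions. It equals the expected action, by monotone convergence along dyadic partitions.)

Since $x(0)=y(0)$, we can define a continuous path
$$\gamma(r)=\begin{cases}x(1-2r),&0\le r\le\frac12,\\ y(2r-1),&\frac12\le r\le1.\end{cases}$$
Its law is a flow with endpoint law $P$ and energy $2\mathcal E_W(\mu)$. Hence $\mathcal E_W(\mu)\ge e(P)/2$. If equality holds, then $\gamma\sim\eta_P$ by Theorem 1, and so
$$\mu_t=(\eta_P)_{\frac{1-t}2,\frac{1+t}2}\qquad\text{for all }t.$$

Conversely, this formula defines a path of permutons from $\mathrm{id}$ to $P$. Coupling its values through $\big(\gamma(\frac{1-t}2),\gamma(\frac{1+t}2)\big)$ with $\gamma\sim\eta_P$ shows that its energy is at most $e(P)/2$. It is therefore the unique minimizer. The bound $\pi^2/6$ and its equality case follow from Theorem 2. ∎

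**Remark.** Theorem 1 is special to the interval. On the circle, the half-turn has two distinct minimizers, the rotations in the two directions. In the disc, the map $x\mapsto-x$ has a large family of minimizers [BFS].
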